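\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\s}{{\boldsymbol s}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\RS}{\boldsymbol{\mathfrak S}}
\newcommand{\qandq}{\quad\text{and}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[On the error of $L^2_\R$-best rational approximation]{On the error of $L^2_\R$-best rational approximation to Markov functions on several intervals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C05, 41A20, 41A21}
\keywords{Best rational approximation, Markov functions, Bernstein--Szeg\H{o} weights}

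\begin{abstract}
Let $r_n$ be an irreducible critical point, for instance a minimizer, in $L^2_\R$ rational approximation on the unit circle of a Markov function $f$ whose measure lives on several subintervals of $(-1,1)$. We give a short proof of Yattselev's strong asymptotic formula for $f-r_n$. It rests on a comparison with Bernstein--Szeg\H{o} weights and on one contour integral, and uses neither Riemann--Hilbert analysis nor theta functions. The density of the measure relative to the equilibrium distribution need only be positive and continuous.
\end{abstract}

\maketitle

\section{Best Rational Approximants on the Circle}

\subsection{Approximation Problem}
Write $\D$ for the open unit disk, $\T$ for its boundary, and $\mathcal P_n$ for the real polynomials of degree at most $n$. Suppose that $f$ is holomorphic in $\{|z|\geq1\}$, vanishes at infinity, and has real Laurent coefficients. The $L^2_\R$ rational approximation problem of order $n$ is to minimize
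\[
\int_\T|f-p/q|^2\,|\dd t|
\]
over all $p\in\mathcal P_{n-1}$ and all monic $q\in\mathcal P_n$ with $n$ zeros in $\D$. If the gradient of this integral in the $2n$ free coefficients vanishes at a coprime pair $(p_n,q_n)$, then $r_n=p_n/q_n$ is called an \emph{irreducible critical point of order $n$}. When $f$ is not rational, all local and global minimizers are of this kind. With $r_n$ we associate
\[
\tilde q_n(z):=z^nq_n(1/z) \qandq \beta_n(z):=q_n(z)/\tilde q_n(z).
\]
The Blaschke product $\beta_n$ satisfies $\beta_n(1)=1$ and $\beta_n(1/z)=1/\beta_n(z)$.

\subsection{Critical Points for Markov Functions}
From now on
\begin{equation}
\label{markov}
f(z)=\int\frac{\dd\mu(x)}{z-x},
\end{equation}
where $\mu$ is a finite positive measure whose support is an infinite compact subset of $(-1,1)$. The following description of the critical points is well known \cite{Lev69,BStW01}.

\begin{proposition}
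\label{prop:crit}
The denominator $q_n$ is the $n$-th monic orthogonal polynomial of the measure $\dd\mu/\tilde q_n^2$, so its zeros lie in the convex hull of the support of $\mu$. Moreover,
\begin{equation}
\label{error}
\beta_n^2(z)(f-r_n)(z)=\int\frac{\beta_n^2(x)\,\dd\mu(x)}{z-x}.
\end{equation}
\end{proposition}

\begin{proof}
The partial derivatives of $p/q$ at $(p_n,q_n)$ are $t^j/q_n$ and $-t^jp_n/q_n^2$, $0\leq j<n$. By coprimality they span $\mathcal P_{2n-1}/q_n^2$, and criticality means that $f-r_n$ is orthogonal to this space in $L^2(\T)$. As $\bar t=1/t$ on $\T$, this reads
\[
\oint_\T(f-r_n)(t)\frac{P(t)}{\tilde q_n^2(t)}\,\dd t=0, \qquad \deg P<2n.
\]
If $F$ is holomorphic in $\overline\D$, then $\oint_\T(f-r_n)q_nF\,\dd t=2\pi\ic\int q_nF\,\dd\mu$. Hence the choice $P=t^jq_n$, $j<n$, gives orthogonality. The choice $P(t)=\tilde q_n^2(t)(\beta_n^2(z)-\beta_n^2(t))/(z-t)$ and Cauchy's formula give \eqref{error} for $|z|>1$, and it extends by analyticity.
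\end{proof}

\section{Known Asymptotics of the Error}

\subsection{One Interval}
For a Szeg\H{o} measure on $[a,b]$, Baratchart, Stahl, and Wielonsky \cite[Theorem~8]{BStW01} proved that
\[
(f-r_n)(z)=(2G+o(1))\frac{D^2(z)}{\sqrt{(z-a)(z-b)}}\left(\frac{\varrho}{\varphi(z)}\right)^{2n}.
\]
Here $\varphi$ maps the complement of $[a,b]\cup[a,b]^{-1}$ conformally onto $\{\varrho<|z|<1/\varrho\}$, while $G$ and $D$ are the geometric mean and the Szeg\H{o} function of the density for the condenser $([a,b],\T)$. The underlying asymptotics of polynomials orthogonal with varying weights can be found in \cite{Totik,CYL98,St00}; see \cite{DY26} for recent extensions, again on one interval.

\subsection{Several Intervals}
The formula for several intervals is due to Yattselev \cite[Theorem~4.1]{Y22}, and his proof is the only one we know of. It has three stages. First, strong asymptotics of multipoint Pad\'e approximants are imported from \cite[Theorem~3.7]{Y18}, where they come from a $\bar\partial$-extension of the matrix Riemann--Hilbert method, and are rewritten through differentials of the third kind, Szeg\H{o} functions, and theta functions. Next, the boundary behavior of a condenser Szeg\H{o} function is established. Finally, the two are compared in the disk by a lemma on harmonic functions from \cite{BStW01}, and the outcome is reflected across $\T$.

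We reprove this formula as Theorem~\ref{thm:main}, taking from \cite{Y22} the definitions but none of the results. Section~\ref{sec:BS} replaces the first stage. There the weight is approximated by the reciprocal of a polynomial, for which everything is algebraic, and the Pythagorean theorem transfers the conclusions to $q_n$. Section~\ref{sec:main} replaces the other two stages by one contour integral of a logarithm, which produces the explicit formula for the condenser Szeg\H{o} function directly. Besides basic analysis, we use only Abel's theorem and the uniqueness criterion for Jacobi inversion, both stated in Section~\ref{sec:jip}.

Most of the tools are classical. Comparison with reciprocals of polynomials is the method of Bernstein and Szeg\H{o} \cite{Szego}. It was carried over to several intervals and arcs in \cite{Akh60,AT61,NutS77} and to varying weights on one interval in \cite{Totik}. Pell-type identities such as \eqref{pell} belong to the same tradition, see also \cite{Peh90}, and we claim no novelty for them or for the device of matching periods in Proposition~\ref{prop:V}. Passing from norms to polynomials by extremality is standard \cite{Szego,Widom}. The kernel \eqref{K} and the use of the symmetry $z\mapsto1/z$ come from \cite{BStW01}.

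\section{Bernstein--Szeg\H{o} Weights on Several Intervals}
\label{sec:BS}

\subsection{The Measure}
Let $g\geq1$ and $-1<a_1<b_1<\cdots<a_{g+1}<b_{g+1}<1$. Put
\[
\Delta:=\bigcup_{k=1}^{g+1}[a_k,b_k], \qquad I:=[a_1,b_{g+1}], \qquad J_k:=(b_k,a_{k+1}), \quad 1\leq k\leq g.
\]
Let $w(z)\sim z^{g+1}$ be the branch of $\big(\prod_k(z-a_k)(z-b_k)\big)^{1/2}$ holomorphic in $\C\setminus\Delta$. Subscripts $\pm$ denote limits from above and below the real line; thus $w_\pm=\pm(-1)^{g+1-k}\ic|w|$ on $[a_k,b_k]$. Cauchy's formula gives
\begin{equation}
\label{cauchy-w}
-\frac1{\pi\ic}\int_\Delta\frac{l(x)}{z-x}\frac{\dd x}{w_+(x)}=\frac{l(z)}{w(z)}, \qquad l\in\mathcal P_g.
\end{equation}
Fix points $s_j\in J_j$ and set $m(x):=\prod_{j=1}^g(x-s_j)$. We assume that
\begin{equation}
\label{measure}
\dd\mu(x)=-\frac1{\pi\ic}\frac{\rho(x)\,\dd x}{w_+(x)}, \qquad \rho=\dot\mu\,m, \qquad \dot\mu \text{ is positive and continuous on } \Delta.
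\end{equation}
In \cite{Y22}, $\log\dot\mu$ is also required to lie in a fractional Sobolev class of H\"older functions. Below, $\{r_n\}$ is a fixed sequence of irreducible critical points, $r_n$ has order $n$, and $n$ is large.

\subsection{Jacobi Inversion Problem}
\label{sec:jip}
Let $\RS$ be the Riemann surface of $w$. Its sheets $\boldsymbol D$ and $\boldsymbol D^*$ are copies of $\overline\C\setminus\Delta$ on which the square root equals $w(z)$ and $-w(z)$, respectively. A point $\z\in\RS$ has projection $z$, and we put $\epsilon(\z):=1$ if $\z\in\boldsymbol D$ and $\epsilon(\z):=-1$ otherwise.

If $l\in\mathcal P_{g-1}$ and $\int_{J_j}l\,\dd x/w=0$ for all $j$, then $l$ vanishes in every gap, so $l=0$. Hence $\mathcal P_{g-1}$ has a basis $l_1,\ldots,l_g$ with $\int_{J_j}l_k\,\dd x/w=\delta_{jk}$. The holomorphic differential $\mathcal H_k:=l_k\,\dd z/(2w)$ has period $\delta_{jk}$ on the cycle over $\overline{J_j}$ and imaginary periods on the cycles around the intervals of $\Delta$. Therefore the period lattice of $(\mathcal H_1,\ldots,\mathcal H_g)$ contains $\Z^g$, and the real part of each of its vectors lies in $\Z^g$. The function
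\[
U_k(z):=\operatorname{Re}\int_{a_1}^z\frac{l_k(t)\,\dd t}{w(t)}
\]
is harmonic in $\overline\C\setminus\Delta$, equals $0$ on the first $k$ intervals of $\Delta$, and equals $1$ on the others. That is, it is the harmonic measure of the latter. Along any path on $\RS$,
\begin{equation}
\label{real-abel}
\operatorname{Re}\int_{\boldsymbol a_1}^{\z}\mathcal H_k\equiv\frac12\epsilon(\z)U_k(z) \pmod 1.
\end{equation}

Let $E_n$ be the multiset of the $2n$ reciprocals of the zeros of $q_n^2$, with $1/0=\infty$. Let $\s_j\in\boldsymbol D^*$ lie over $s_j$, and define
\[
L_k(F):=\frac1{2\pi\ic}\int_\Delta\log|F(x)|\,\frac{l_k(x)\,\dd x}{w_+(x)}\in\R.
\]
The Jacobi inversion problem attached to $r_n$ asks for points $\x_{n,1},\ldots,\x_{n,g}\in\RS$ such that
\begin{equation}
\label{jip}
\bigg(\sum_{j=1}^g\int_{\s_j}^{\x_{n,j}}\mathcal H_k\bigg)_{k=1}^g\equiv\bigg(L_k(\dot\mu)+\frac12\sum_{e\in E_n}U_k(e)\bigg)_{k=1}^g
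\end{equation}
modulo the period lattice. This is the problem of \cite[Section~3.6]{Y22}. In the notation used there, $c_{\dot\mu,k}=L_k(\dot\mu)$, and $\omega_{n,k}$ is the fractional part of $-\frac12\sum_{e\in E_n}(1-U_k(e))$, each harmonic measure $1-U_k(e)$ being written as the integral of its density.

We need two classical facts \cite[Chapter~III]{FarkasKra}. The first is Abel's theorem: if $\boldsymbol p_j$ and $\boldsymbol p_j'$ list the zeros and the poles of a meromorphic function on $\RS$, then $\big(\sum_j\int_{\boldsymbol p_j'}^{\boldsymbol p_j}\mathcal H_k\big)_k$ is in the period lattice. The second is that a solution of \eqref{jip} is unique, up to order, if no nonzero holomorphic differential vanishes on it. As these differentials are $l\,\dd z/w$ with $\deg l<g$, this applies whenever the $g$ points have distinct finite projections.

\subsection{Approximation of the Weight}
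We first replace $\rho/\tilde q_n^2$ by the reciprocal of a polynomial of degree well below $2n$, without changing the numbers $L_k$.

\begin{proposition}
\label{prop:V}
There are real polynomials $V_n$ with $2n-\deg V_n\to\infty$ such that the functions $\eta_n:=\rho V_n/\tilde q_n^2$ tend to $1$ uniformly on $\Delta$ and satisfy $L_k(\eta_n)=0$, $1\leq k\leq g$.
\end{proposition}

\begin{proof}
Let $\nu:=\lfloor\sqrt n\rfloor$. Form $N_n$ by deleting $\nu$ linear factors from $q_n^2$, and put $\pi_n:=N_n/\tilde q_n^2$. The zeros of $q_n$ lie in $I$, and $|x-\zeta|/|1-\zeta x|\leq\theta<1$ for $x,\zeta\in I$. Hence $|\pi_n|\leq C^\nu\theta^{2n}$ on $\Delta$, with $C$ and $\theta$ depending only on $I$, whereas $|\pi_n|\geq2^{-\nu}$ on $\T$. Given a real polynomial $p$, let $V$ be the remainder of $p\tilde q_n^2$ upon division by $N_n$. By Hermite's interpolation formula,
\[
p(x)-\frac{V(x)}{\tilde q_n^2(x)}=\frac1{2\pi\ic}\oint_\T\frac{\pi_n(x)}{\pi_n(t)}\frac{p(t)\,\dd t}{t-x}\to0 \quad\text{uniformly on } \Delta.
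\]
So the distance in $C(\Delta)$ from $p$ to $\mathcal P_{2n-\nu}/\tilde q_n^2$ tends to zero. By the Weierstrass theorem the same holds with $1/\rho$ in place of $p$. This gives $V_n^0\in\mathcal P_{2n-\nu}$ with $\eta_n^0:=\rho V_n^0/\tilde q_n^2\to1$ uniformly on $\Delta$.

Now consider the map $P\mapsto(L_k(1+mP))_{k=1}^g$ near the origin of $\mathcal P_{g-1}$. If $P$ is in the kernel of its derivative at the origin, then $\int_\Delta Pl_km\,\dd x/w_+=0$ for all $k$, and so $\int_\Delta P^2m\,\dd x/w_+=0$. Since $\ic m/w_+>0$, this forces $P=0$. As $L_k(\eta_n^0)\to0$, the inverse function theorem provides $P_n\to0$ with $L_k(1+mP_n)=-L_k(\eta_n^0)$ for all $k$. Take $V_n:=(1+mP_n)V_n^0$.
\end{proof}

\subsection{Pell-type Equation}
The measure
\[
\dd\tau_n(x):=-\frac1{\pi\ic}\frac{\dd x}{V_n(x)w_+(x)}=\frac{\dd\mu(x)}{\eta_n(x)\tilde q_n^2(x)}
\]
is positive. Let $Q_n$ be its $n$-th monic orthogonal polynomial, $h_n:=\int Q_n^2\,\dd\tau_n$, and
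\[
R_n(z):=\int\frac{Q_n(x)\,\dd\tau_n(x)}{z-x}=h_nz^{-n-1}+\mathcal O(z^{-n-2}), \qquad z\to\infty.
\]

\begin{proposition}
\label{prop:pell}
There are a real polynomial $Y_n$ and points $x_{n,j}\in\overline{J_j}$ such that, with $\Psi_n:=(Q_n+wY_n)/2$ and $m_n(z):=\prod_{j=1}^g(z-x_{n,j})$,
\begin{equation}
\label{Psi}
wR_n\Psi_n=h_nm_n \ \text{ in } \C\setminus\Delta \qandq |\Psi_{n\pm}|^2=h_nm_nV_n/2 \ \text{ on } \Delta.
\end{equation}
Moreover, $Q_n/\Psi_n\to1$ locally uniformly in $\overline\C\setminus I$.
\end{proposition}

\begin{proof}
Divided differences of polynomials are polynomials. Hence, modulo real polynomials in $z$,
\[
V_n(z)R_n(z)\equiv\int\frac{(V_nQ_n)(x)}{z-x}\,\dd\tau_n(x)\equiv Q_n(z)\int\frac{V_n(x)\,\dd\tau_n(x)}{z-x}=\frac{Q_n(z)}{w(z)},
\]
the last step by \eqref{cauchy-w}. So there is a real polynomial $Y_n$ with
\begin{equation}
\label{Y}
Q_n-wY_n=wV_nR_n.
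\end{equation}
The right-hand side is $\mathcal O(z^{\deg V_n+g-n})=o(z^n)$ at infinity, so $\Psi_n(z)\sim z^n$. The function $wR_n\Psi_n=(Q_n^2-w^2Y_n^2)/(2V_n)$ is rational. It has no poles in $\C\setminus\Delta$ by the first expression, and none on $\Delta$ by the second. As it behaves like $h_nz^g$ at infinity, it equals $h_nm_n$ for a real monic polynomial $m_n$ of degree $g$. Thus
\begin{equation}
\label{pell}
Q_n^2-w^2Y_n^2=2h_nm_nV_n.
\end{equation}
On $\Delta$ the left-hand side is $|Q_n\pm w_+Y_n|^2$. This proves \eqref{Psi} and shows that $m_nV_n\geq0$ on $\Delta$. The sign of $V_n$ is that of $m$, which alternates from one interval to the next. So $m_n$ has a zero in each closed gap.

Finally, by \eqref{Y} and \eqref{Psi},
\[
m_n\left(\frac{Q_n}{\Psi_n}-1\right)=\frac{V_n(wR_n)^2}{2h_n}=\frac{(Q_n-wY_n)^2}{2h_nV_n}.
\]
This function is holomorphic off $\Delta$ and vanishes at infinity to order $2n-2g-\deg V_n\to\infty$. By \eqref{pell}, its modulus on $\Delta$ is $|m_n|\leq2^g$. The maximum principle and Montel's theorem show that it tends to zero locally uniformly in $\overline\C\setminus\Delta$. It remains to note that $|m_n(z)|\geq\operatorname{dist}(z,I)^g$.
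\end{proof}

\subsection{Solution of the Inversion Problem}
By \eqref{Psi}, the zeros of $\Psi_n$ and $R_n$ in $\C\setminus\Delta$ are simple and lie among the $x_{n,j}$. If $x_{n,j}\in J_j$, exactly one of the two functions vanishes there. Lift $x_{n,j}$ to $\x_{n,j}\in\boldsymbol D$ if it is $\Psi_n$, and to $\x_{n,j}\in\boldsymbol D^*$ if it is $R_n$. If $x_{n,j}$ is an endpoint of $J_j$, let $\x_{n,j}$ be the branch point over it.

\begin{proposition}
\label{prop:jip}
The points $\x_{n,1},\ldots,\x_{n,g}$ form the unique solution of \eqref{jip}.
\end{proposition}

\begin{proof}
Let $Z_n$ be the multiset of zeros of $V_n$, completed to $2n-g$ elements by copies of $\infty$. Regard $Q_n+wY_n$ as a meromorphic function on $\RS$. It equals $2\Psi_n$ on $\boldsymbol D$ and $wV_nR_n$ on $\boldsymbol D^*$. By \eqref{pell}, its only zeros over $\Delta$ are simple ones at those $\x_{n,j}$ that are branch points. So its divisor consists of the points $\x_{n,j}$ and the lifts of $Z_n$ to $\boldsymbol D^*$, minus $n$ times each of the two points at infinity. Take real parts in Abel's theorem and use \eqref{real-abel}. The two poles of order $n$ cancel, and we get
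\begin{equation}
\label{abel}
\sum_{j=1}^g\epsilon(\x_{n,j})U_k(x_{n,j})\equiv\sum_{e\in Z_n}U_k(e) \pmod 2.
\end{equation}

Next, apply \eqref{cauchy-w} to $l=l_k$. Since $l_k/w=\mathcal O(z^{-2})$, we find that $L_k$ vanishes on constants. Integrating in $z$ from infinity and taking real parts then gives $2L_k(\,\cdot-z)=U_k(\infty)-U_k(z)$ for $z\notin\Delta$. Hence, for a rational function $F$ without zeros or poles on $\Delta$, the number $2L_k(F)$ is the sum of $U_k$ over the poles of $F$ in $\overline\C$ minus its sum over the zeros. We have $\dot\mu=\eta_n\tilde q_n^2/(mV_n)$ and $L_k(\eta_n)=0$. Therefore
\[
2L_k(\dot\mu)=\sum_{e\in Z_n}U_k(e)+\sum_{j=1}^gU_k(s_j)-\sum_{e\in E_n}U_k(e).
\]
Together with \eqref{abel}, this yields
\[
\frac12\sum_{j=1}^g\big(\epsilon(\x_{n,j})U_k(x_{n,j})+U_k(s_j)\big)\equiv L_k(\dot\mu)+\frac12\sum_{e\in E_n}U_k(e) \pmod 1.
\]
Join $\s_j$ to $\x_{n,j}$ along the cycle over $\overline{J_j}$, where $\mathcal H_k$ is real. By \eqref{real-abel}, the left-hand side is congruent to $\sum_j\int_{\s_j}^{\x_{n,j}}\mathcal H_k$ modulo $1$. So \eqref{jip} holds. The solution is unique because the $x_{n,j}$ are distinct.
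\end{proof}

\subsection{Return to the Critical Points}

\begin{proposition}
\label{prop:compare}
Locally uniformly in $\overline\C\setminus I$,
\begin{equation}
\label{compare}
q_n=(1+o(1))\Psi_n \qandq \beta_n^2(f-r_n)=(1+o(1))\,h_nm_n/w.
\end{equation}
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(\tau_n)$. By Proposition~\ref{prop:crit}, $q_n$ has the least norm in $L^2(\eta_n\tau_n)$ among monic polynomials of degree $n$. Since $\eta_n\to1$, it follows that $\|q_n\|^2\leq(1+o(1))h_n$. As $q_n-Q_n$ is orthogonal to $Q_n$,
\[
\|q_n-Q_n\|^2=\|q_n\|^2-h_n=o(h_n).
\]
By the Cauchy--Schwarz inequality, the three measures
\[
Q_n^2\,\dd\tau_n, \qquad q_nQ_n\,\dd\tau_n, \qquad q_n^2\eta_n\,\dd\tau_n=\beta_n^2\,\dd\mu
\]
differ by $o(h_n)$ in total variation. Their integrals against $1/(z-x)$ therefore differ by $o(h_n)/\operatorname{dist}(z,I)$, which is $o(1)h_nm_n/w$ on closed subsets of $\overline\C\setminus I$. By orthogonality and \eqref{error}, these integrals are $Q_nR_n$, $q_nR_n$, and $\beta_n^2(f-r_n)$. The first is $(1+o(1))h_nm_n/w$ by Proposition~\ref{prop:pell}, hence so are the other two. Dividing $q_nR_n$ by $\Psi_nR_n=h_nm_n/w$ completes the proof.
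\end{proof}

\section{Error of Approximation on Several Intervals}
\label{sec:main}

\subsection{Symmetric Polynomials}
Put $I^{-1}:=\{1/x:x\in I\}$ and $\mathcal A:=\overline\C\setminus(I\cup I^{-1})$, which is a ring domain containing $\T$. Let
\[
\tilde w(z):=z^{g+1}w(1/z) \qandq W:=w\tilde w,
\]
and note that $\tilde w>0$ on $[-1,1]$. Call $\ell\in\mathcal P_{2g}$ \emph{symmetric} if $z^{2g}\ell(1/z)=\ell(z)$. For such $\ell$, the differential $\ell\,\dd z/W$ is holomorphic in $\mathcal A$ and changes sign under $z\mapsto1/z$.

Suppose that $\ell\neq0$ is symmetric and $\int_{J_k}\ell\,\dd x/W=0$ for all $k$. Then $\ell$ vanishes at some $y_k\in J_k$ for each $k$, so it is a multiple of $\prod_k(z-y_k)(1-y_kz)$, and $\ic\ell/W_+$ has constant sign on $\Delta$. Thus the integrals over the gaps and over $\Delta$ are $g+1$ independent functionals on the $(g+1)$-dimensional space of symmetric polynomials. Hence there are symmetric $u,\ell_1,\ldots,\ell_g$ with
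\begin{equation}
\label{u}
\int_\Delta\frac{u\,\dd x}{W_+}=-\ic, \qquad \int_{J_k}\frac{u\,\dd x}{W}=0, \qquad \int_{J_k}\frac{\ell_j\,\dd x}{W}=\delta_{jk}.
\end{equation}
The polynomial $u$ is unique and its zeros lie in $I\cup I^{-1}$. Each $\ell_j$ is unique up to adding a multiple of $u$. Also, $\dd\omega:=\ic u\,\dd x/W_+$ is a probability measure on $\Delta$.

\subsection{Condenser Functions}
The following definitions are those of \cite[Section~4]{Y22}. Set
\[
\varphi(z):=\exp\left\{\pi\int_1^z\frac{u(t)\,\dd t}{W(t)}\right\}, \quad z\in\mathcal A, \qquad \varrho:=\varphi(b_{g+1})>0.
\]
By \eqref{u}, $\pi\oint_\T u\,\dd t/W=2\pi\ic$. So $\varphi$ is single-valued and has winding number one along $\T$. The differential changes sign under inversion, so $\varphi(1/z)=1/\varphi(z)$. It is imaginary on both sides of $\Delta$ and integrates to zero over each gap, so $|\varphi_\pm|=\varrho$ on $\Delta$.

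For $\lambda\geq0$ on $\Delta$ with $\log\lambda\in L^1(\omega)$, put
\[
G_\lambda:=\exp\int\log\lambda\,\dd\omega \qandq \kappa_{\lambda,j}:=\frac1{2\pi\ic}\int_\Delta\log\frac{\lambda}{G_\lambda}\,\frac{\ell_j\,\dd x}{W_+}.
\]
The choice of $G_\lambda$ makes $\kappa_{\lambda,j}$ independent of the choice of $\ell_j$. With the kernel
\begin{equation}
\label{K}
K(z;x):=\frac1{x-z}+\frac1{1/x-z}=\frac{1-2xz+x^2}{(x-z)(1-xz)},
\end{equation}
the condenser Szeg\H{o} function $D_\lambda$ is defined in $\mathcal A$ by
\begin{equation}
\label{D}
\log D_\lambda(z):=\frac{W(z)}{u(z)}\bigg[\frac1{2\pi\ic}\int_\Delta K(z;x)\log\frac{\lambda}{G_\lambda}\,\frac{u\,\dd x}{W_+}-\sum_{k=1}^g\kappa_{\lambda,k}\int_{J_k}K(z;x)\frac{u\,\dd x}{W}\bigg].
\end{equation}
We need only that the right-hand side is holomorphic in $\mathcal A$, which is clear at finite points. If $\infty\in\mathcal A$, then $W/u=\mathcal O(z^2)$ and $K(z;x)=-2/z+\mathcal O(z^{-2})$. The term $-2/z$ contributes nothing to the bracket, by \eqref{u} and the choice of $G_\lambda$, so there is no pole at infinity.

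\subsection{Main Theorem}
By Proposition~\ref{prop:jip}, for large $n$ problem \eqref{jip} has a unique solution $\x_{n,1},\ldots,\x_{n,g}$, with one point over each closed gap. Let $d_n$ be the number of these points in $\boldsymbol D$, and let
\[
m_n(z)=\prod_{j=1}^g(z-x_{n,j}), \qquad B_n(z):=\prod_{\x_{n,j}\in\boldsymbol D}\frac{z-x_{n,j}}{1-x_{n,j}z}, \qquad \lambda_n:=\frac{\rho B_n^2}{m_n}.
\]
The function $\lambda_n$ is positive and continuous on $\Delta$, apart from possible simple poles at the endpoints.

\begin{theorem}
\label{thm:main}
Let $f$ be given by \eqref{markov} and \eqref{measure}, and let $r_n$ be irreducible critical points of order $n$. Then, as $n\to\infty$,
\[
f(z)-r_n(z)=\big(2G_{\lambda_n}+o(1)\big)\frac{m_n(z)}{B_n^2(z)}\frac{D_{\lambda_n}^2(z)}{w(z)}\left(\frac{\varrho}{\varphi(z)}\right)^{2(n-d_n)}
\]
locally uniformly in $\overline\C\setminus(I\cup I^{-1})$.
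\end{theorem}

This is \cite[Theorem~4.1]{Y22} with the smoothness assumption relaxed to continuity. In view of \eqref{compare}, only $\beta_n$ and $h_n$ remain to be found. The symmetry of $\beta_n$ determines it from its values near $I$, and there it may be replaced by $\Psi_n/\tilde q_n$, whose modulus on $\Delta$ is known.

\begin{proof}
The function $B_n\varphi^{n-d_n}/\beta_n$ is holomorphic and zero-free in $\mathcal A$, and its winding number along $\T$ is $d_n+(n-d_n)-n=0$. So it has a holomorphic logarithm $\Lambda_n$ in $\mathcal A$ with $\Lambda_n(1)=0$. This logarithm satisfies $\Lambda_n(1/z)=-\Lambda_n(z)$ and $\Lambda_n(\bar z)=\overline{\Lambda_n(z)}$. Put $C_n:=h_n/(2\varrho^{2(n-d_n)})$. The second formula in \eqref{compare} becomes
\begin{equation}
\label{reduction}
f-r_n=(1+o(1))\,2C_n\frac{m_n}{B_n^2}\frac{e^{2\Lambda_n}}{w}\left(\frac\varrho\varphi\right)^{2(n-d_n)}.
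\end{equation}
The numbers $G_{\lambda_n}$ are bounded above, because $\lambda_n\leq|\rho/m_n|$ and the density of $\omega$ is in $L^{3/2}$. It is therefore enough to show that
\begin{equation}
\label{goal}
C_n/G_{\lambda_n}\to1 \qandq \Lambda_n-\log D_{\lambda_n}\to0 \ \text{ locally uniformly in } \mathcal A.
\end{equation}
By the maximum principle, it suffices to consider a compact set $X\subset\mathcal A\setminus\{\infty\}$. Choose a smooth, positively oriented Jordan curve $\Gamma\subset\D\setminus\{0\}$ that surrounds $I$ so closely that $X$ lies in the ring between $\Gamma$ and $\Gamma^{-1}$. For $F$ holomorphic on and inside $\Gamma$, define
\[
\mathcal I_n(F):=-\frac1{2\pi\ic}\oint_\Gamma\Lambda_n(t)\frac{F(t)\,\dd t}{W(t)}.
\]
We evaluate this integral in two ways.

\emph{Cauchy's formula in the ring.} For symmetric $\ell$, the differential $\Lambda_n\ell\,\dd t/W$ is holomorphic in $\mathcal A$ and invariant under $t\mapsto1/t$. This map takes the ring onto itself and exchanges its two oriented boundary curves. Hence Cauchy's theorem and Cauchy's formula give
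\begin{equation}
\label{exact}
\mathcal I_n(\ell)=0 \qandq \mathcal I_n\big(K(z;\cdot)u\big)=\Lambda_n(z)\frac{u(z)}{W(z)}, \quad z\in X.
\end{equation}
The two terms of \eqref{K} are the contributions of $\Gamma$ and $\Gamma^{-1}$.

\emph{Collapsing $\Gamma$ onto $I$.} Take the branch of $\log(q_n/\Psi_n)$ in $\overline\C\setminus I$ that vanishes at infinity. It is conjugate-symmetric, and it is $o(1)$ on $\Gamma$ by \eqref{compare}. So $\Lambda_n$ can be replaced in $\mathcal I_n(F)$, at the cost of $o(1)\max_\Gamma|F|$, by
\[
\widehat\Lambda_n:=\Lambda_n+\log\frac{q_n}{\Psi_n}=\log\frac{\tilde q_nB_n\varphi^{n-d_n}}{\Psi_n}.
\]
The functions $B_n$ and $\Psi_n$ have the same zeros in the open gaps, and $\varphi'/\varphi$ is holomorphic across them. Thus $\widehat\Lambda_n'$ is holomorphic across each $J_k$, and $\widehat\Lambda_{n+}-\widehat\Lambda_{n-}$ equals a constant $-2\pi\ic\kappa_{n,k}$ there. In the interior of $\Delta$, conjugate symmetry and \eqref{Psi} give
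\[
\widehat\Lambda_{n+}+\widehat\Lambda_{n-}=\log\frac{\tilde q_n^2B_n^2\varrho^{2(n-d_n)}}{h_nm_nV_n/2}=\log\frac{\lambda_n}{C_n}-\log\eta_n.
\]
Near an endpoint $a$ of $\Delta$, both $\Psi_n$ and $\log\varphi$ are holomorphic in $\sqrt{z-a}$, so $\widehat\Lambda_n$ grows at most logarithmically. For each fixed $n$ we may therefore collapse $\Gamma$ onto $I$. Since $W_-=-W_+$ on $\Delta$ and $\log\eta_n\to0$ uniformly, we obtain
\begin{equation}
\label{collapse}
\mathcal I_n(F)=\frac1{2\pi\ic}\int_\Delta\log\frac{\lambda_n}{C_n}\,\frac{F\,\dd x}{W_+}-\sum_{k=1}^g\kappa_{n,k}\int_{J_k}\frac{F\,\dd x}{W}+o(1)\max_\Gamma|F|,
\end{equation}
with $o(1)$ uniform in $F$.

Now compare \eqref{exact} with \eqref{collapse}, using \eqref{u}. The choice $F=u$ gives $\log(G_{\lambda_n}/C_n)\to0$, so $C_n$ may be replaced by $G_{\lambda_n}$ in \eqref{collapse}. The choice $F=\ell_k$ then gives
\begin{equation}
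\label{kappa}
\kappa_{n,k}=\kappa_{\lambda_n,k}+o(1),
\end{equation}
so $\kappa_{n,k}$ may be replaced by $\kappa_{\lambda_n,k}$. After these replacements, and with $F=K(z;\cdot)u$, the right-hand side of \eqref{collapse} is the bracket in \eqref{D} plus $o(1)$, uniformly for $z\in X$. Since $W/u$ is bounded on $X$, we get $\Lambda_n=\log D_{\lambda_n}+o(1)$ there. This proves \eqref{goal} and the theorem.
\end{proof}

The proof also bears on a question raised after \cite[Theorem~4.1]{Y22}, namely whether $D_{\lambda_n}/\varphi^{n-d_n}$ continues analytically across the gaps. On $J_k$, the function $D_{\lambda_n}$ has the multiplicative jump $e^{-2\pi\ic\kappa_{\lambda_n,k}}$ by \eqref{D} and the Plemelj formula. The function $\varphi^{n-d_n}$ has the same jump as $\exp\widehat\Lambda_n$, which is $e^{-2\pi\ic\kappa_{n,k}}$. By \eqref{kappa}, the jumps of the quotient tend to $1$ as $n\to\infty$.

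\end{document}
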